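\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A short proof of the compatibility criterion \\
for Poisson brackets of hydrodynamic type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

\noindent Ferapontov's compatibility criterion is proved by expanding the
Nijenhuis tensor in a frame of gradients. A single identity then gives:

\medskip

\noindent --- the role of the Nijenhuis condition, in both directions of the
criterion;

\medskip

\noindent --- the explicit formula for the coefficients of the second bracket;

\medskip

\noindent --- the connection of every metric of the pencil, from which the
second-order condition is read off.

\medskip

\noindent The signatures of the metrics and the spectrum of the operator
relating them are arbitrary.

\end{abstract}

\section{Introduction}

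The theory of Poisson brackets of hydrodynamic type,
\begin{equation}
\{F,H\}=\int \frac{\delta F}{\delta u^i}A^{ij}\frac{\delta H}{\delta u^j}\,dx,
\qquad
A^{ij}=g^{ij}(u)\frac{d}{dx}+b^{ij}_k(u)u^k_x,
\label{A}
\end{equation}
began in 1983 with the following theorem of Dubrovin and Novikov \cite{DN}.
{\it An operator (\ref{A}) with $\det g^{ij}\ne0$ is Hamiltonian (that is, its
bracket is skew-symmetric and obeys the Jacobi identity) exactly when $g^{ij}$
is a flat metric and $b^{ij}_k=-g^{is}\Gamma^j_{sk}$, with $\Gamma$ the
Levi-Civita connection of $g$. This description is invariant under changes of
the coordinates $u^i$.} Apart from textbook Riemannian geometry, this is the
only result our proof quotes.

Take another nondegenerate Hamiltonian operator of this kind,
\begin{equation}
\tilde A^{ij}=\tilde g^{ij}\frac{d}{dx}+\tilde b^{ij}_ku^k_x,
\qquad
\tilde b^{ij}_k=-\tilde g^{is}\tilde\Gamma^j_{sk}.
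\label{At}
\end{equation}
The pair is compatible when $\tilde A+\lambda A$ is Hamiltonian for every
constant $\lambda$. Dubrovin \cite{D} expressed this property by tensor
relations for the difference of the two connections. Ferapontov
\cite[Theorem 1]{F} obtained a criterion in terms of the operator
$r^i_j=\tilde g^{is}g_{sj}$, together with a formula for $\tilde b^{ij}_k$.
For later developments see \cite{M17}, \cite{BKM}, \cite{LW}.

Most of the proof in \cite{F} consists of two index calculations. One
transforms a compatibility equation into the vanishing of the Nijenhuis tensor
$N$ of $r$. The other, which fills the appendix of that paper, checks the
formula for $\tilde b^{ij}_k$. The first step was extended to arbitrary metrics
by Mokhov \cite{M01}: the contravariant Christoffel symbols are linear along the
pencil if and only if $N=0$. He writes $N$ as a three-term combination of an
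auxiliary tensor and then inverts this relation. David and Strachan
\cite[Theorem 5]{DS} gave a shorter proof of Mokhov's result from the Koszul
formula on the cotangent bundle. Their argument is the closest to ours, and
formula (\ref{comm}) below is that Koszul formula for the differentials of the
coordinates. Their theorem does not supply the formula for $\tilde b^{ij}_k$ or
Ferapontov's second condition. They reach a curvature condition of another form
by two further calculations \cite[Proposition 6, Theorem 7]{DS}.

Our observation is that, in the frame of gradients of the flat coordinates of
$g$, {\it the components of $N$ are the differences between the two sides of
Ferapontov's formula for $\tilde b^{ij}_k$}. This is identity (\ref{key}). It
comes straight from the definition of $N$, holds for each metric of the pencil,
and replaces both calculations of \cite{F}. The complete proof is given in
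sect.~2. The use of flat coordinates, and the last step of isolating the term
of the curvature which is linear in $\lambda$, are taken from \cite{F}.
Sect.~3, which the proof does not need, shows by the same means when the second
condition can be omitted.

\section{The criterion of compatibility in the frame of gradients}

Indices are moved by the metric $g$, whose covariant derivative is $\nabla$.
In particular $r^{ij}=\tilde g^{ij}$ and $\nabla^i=g^{is}\nabla_s$.

\begin{theorem}[Ferapontov \cite{F}]
For the nondegenerate Hamiltonian operators (\ref{A}) and (\ref{At}),
compatibility is equivalent to the following pair of conditions:

\medskip

1. The operator $r$ has zero Nijenhuis tensor,
\begin{equation}
N^i_{jk}=r^s_j\partial_sr^i_k-r^s_k\partial_sr^i_j
-r^i_s(\partial_jr^s_k-\partial_kr^s_j)=0.
\label{N}
\end{equation}

2. Its second covariant derivatives are related by
\begin{equation}
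\nabla^i\nabla^jr^{kl}+\nabla^k\nabla^lr^{ij}=
\nabla^i\nabla^kr^{jl}+\nabla^j\nabla^lr^{ik}.
\label{W}
\end{equation}
Moreover, condition 1 alone implies that, in any coordinates,
\begin{equation}
2\tilde b^{ij}_k=\nabla^ir^j_k-\nabla^jr^i_k+\nabla_kr^{ij}+2b^{sj}_kr^i_s.
\label{b}
\end{equation}
\end{theorem}

\bigskip

\centerline{Proof of Theorem 1:}

\medskip

The statement is local, so we work near a given point in flat coordinates of
$g$. There $g^{ij}$ is constant, $b^{ij}_k=0$, and
$\nabla^i=\partial^i:=g^{is}\partial_s$. Fix a constant $\mu\ne0$ such that
$r+\mu$ is invertible near the point, and let $\lambda$ stand for $0$ or $\mu$.
Denote by $D$ the Levi-Civita connection of the metric
$G^{ij}=r^{ij}+\lambda g^{ij}$, and by
$B^{ij}_k(\lambda)=-G^{is}\Gamma^j_{sk}(G)$ its contravariant Christoffel
symbols. Thus $B(0)=\tilde b$.

The Jacobi identity for $\tilde A+tA$ is quadratic in $t$, and its terms of
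degrees $0$ and $2$ vanish because $\tilde A$ and $A$ are Hamiltonian. It
therefore holds for all $t$ once it holds for $t=\mu$. By the Dubrovin--Novikov
theorem applied to $\tilde A+\mu A$, the operators are compatible if and only if
\begin{equation}
B(\mu)=\tilde b \qquad\text{and}\qquad r^{ij}+\mu g^{ij}\ \text{ is flat}.
\label{goal}
\end{equation}

\medskip

\noindent{\it The identity.} Put $L=r+\lambda$. The $G$-gradients of the
coordinates,
\[
X^i=G^{is}\partial_s=L\partial^i=r^i_k\partial^k+\lambda\partial^i,
\]
form a frame. The definition of $B$ says that $D_{X^i}du^j=B^{ij}_kdu^k$. Since
$DG=0$, we have
\begin{equation}
D_{X^i}X^j=B^{ij}_kX^k,\qquad B^{ij}_k+B^{ji}_k=\partial_kr^{ij},
\label{frame}
\end{equation}
and since $D$ has no torsion,
\begin{equation}
[X^i,X^j]=(B^{ij}_k-B^{ji}_k)X^k=(2B^{ij}_k-\partial_kr^{ij})X^k.
\label{comm}
\end{equation}
The tensor $N$ does not change when $r$ is replaced by $L$, as the terms with
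$\lambda$ in (\ref{N}) cancel. Its definition therefore reads
\[
N(\partial^i,\partial^j)
=[X^i,X^j]-L\bigl([\partial^i,X^j]-[\partial^j,X^i]\bigr)
=[X^i,X^j]-(\partial^ir^j_k-\partial^jr^i_k)X^k.
\]
With (\ref{comm}) this becomes
\begin{equation}
\boxed{\,N(\partial^i,\partial^j)=2\bigl(B^{ij}_k(\lambda)-c^{ij}_k\bigr)X^k,\,}
\qquad
2c^{ij}_k:=\partial^ir^j_k-\partial^jr^i_k+\partial_kr^{ij}.
\label{key}
\end{equation}
Neither $N$ nor $c$ depends on $\lambda$.

\medskip

\noindent{\it Condition 1 and formula (\ref{b}).} If $N=0$, then (\ref{key})
gives $B(\mu)=c=B(0)=\tilde b$. The equality $\tilde b=c$ is (\ref{b}) in flat
coordinates. Formula (\ref{b}) follows in all coordinates, because
$\tilde b^{ij}_k-b^{sj}_kr^i_s=\tilde g^{is}(\Gamma^j_{sk}-\tilde\Gamma^j_{sk})$
is a tensor.

Conversely, let $B(\mu)=\tilde b$. Subtracting (\ref{key}) at $\lambda=0$ from
(\ref{key}) at $\lambda=\mu$ leaves
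$2\mu(\tilde b^{ij}_k-c^{ij}_k)\partial^k=0$. Hence $\tilde b=c$, and $N=0$ by
(\ref{key}). So the first requirement in (\ref{goal}) is condition 1.

\medskip

\noindent{\it Condition 2.} Assume $N=0$, so that $D_{X^i}X^j=c^{ij}_kX^k$ for
both values of $\lambda$. The curvature of $D$ is
\[
\bigl(D_{X^i}D_{X^j}-D_{X^j}D_{X^i}-D_{[X^i,X^j]}\bigr)X^k
=\bigl(X^i(c^{jk}_l)-X^j(c^{ik}_l)+Q^{ijk}_l\bigr)X^l,
\]
where $Q^{ijk}_l=c^{jk}_sc^{is}_l-c^{ik}_sc^{js}_l-(c^{ij}_s-c^{ji}_s)c^{sk}_l$
does not involve $\lambda$. The coefficient of $X^l$ vanishes at $\lambda=0$,
since $\tilde g$ is flat. Passing to $\lambda=\mu$ adds $\mu\partial^i$ to
$X^i$, so at $\lambda=\mu$ this coefficient equals
\[
\mu(\partial^ic^{jk}_l-\partial^jc^{ik}_l)=
\frac{\mu}{2}\bigl(\partial^i\partial_lr^{jk}+\partial^j\partial^kr^i_l
-\partial^i\partial^kr^j_l-\partial^j\partial_lr^{ik}\bigr).
\]
After raising $l$ and exchanging the names $j$ and $l$, the vanishing of this
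expression is (\ref{W}). So, given condition 1, the second requirement in
(\ref{goal}) is condition 2. Theorem 1 is proved.

\medskip

{\bf Remark.} The flatness of $\tilde g$ played no part in the derivation of
(\ref{key}). Solved for $B$, the identity gives the connection of any
nondegenerate metric $G^{ij}=r^{ij}+\lambda g^{ij}$ in flat coordinates of $g$:
\[
B^{ij}_k(\lambda)=c^{ij}_k+\tfrac12\,(G^{-1})_{ks}\,N^s_{pq}\,g^{pi}g^{qj}.
\]
All dependence on $\lambda$ is carried by the term with the Nijenhuis tensor.

\section{Pencils for which the second condition can be omitted}

Mokhov \cite{M01} showed that (\ref{W}) does not follow from (\ref{N}) in
general. For instance, the two-dimensional metrics $g^{ij}=\delta^{ij}$ and
$\tilde g^{ij}=e^{u^1}\delta^{ij}$ are flat and satisfy (\ref{N}), while
(\ref{W}) fails for $i=j=1$, $k=l=2$. When $r$ has distinct eigenvalues,
(\ref{W}) does follow from (\ref{N}); this is established in \cite{F},
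\cite{M01} by passing to diagonal coordinates. With (\ref{key}) no
diagonalisation is required.

Let $N=0$. The definition of $B$ gives $D_{\partial_k}X^j=c^{ij}_k\partial_i$.
Hence the operator $C^j\colon\partial_k\mapsto c^{ij}_k\partial_i$ is the
Hessian of $u^j$ with respect to each of the metrics $r^{ij}$ and
$r^{ij}+\mu g^{ij}$. It is self-adjoint for both, and so commutes with $r$.

Now take $\lambda=0$ and write $\langle\ ,\ \rangle$ for the scalar product
defined by $\tilde g$, so that
$c^{ij}_l=\langle D_{\partial_l}X^j,X^i\rangle$. Differentiate this by $u^k$ and
antisymmetrise in $k,l$. As $\tilde g$ is flat, the result is
\[
\partial_kc^{ij}_l-\partial_lc^{ij}_k
=\langle C^j\partial_l,C^i\partial_k\rangle
-\langle C^j\partial_k,C^i\partial_l\rangle
=\langle[C^i,C^j]\partial_l,\partial_k\rangle.
\]
The left-hand side equals
\[
\tfrac12\bigl(\partial^i\partial_kr^j_l+\partial^j\partial_lr^i_k
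-\partial^i\partial_lr^j_k-\partial^j\partial_kr^i_l\bigr),
\]
whose vanishing is again (\ref{W}), up to the names and positions of the
indices. Thus, under condition 1, condition 2 means that the operators $C^j$
commute with one another. This is a form of the quadratic relation of Dubrovin
\cite{D} and of David and Strachan \cite[Theorem 7]{DS}.

If $r$ has a single Jordan block for each eigenvalue, every operator commuting
with $r$ is a polynomial in $r$, and the $C^j$ do commute. Whenever this holds
on a dense set of points, in particular when the spectrum is simple, condition
1 alone is equivalent to compatibility.

\end{document}
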